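# Optimal Hardy weights for degenerate $p$-Laplacians with arbitrary potentials

Claude

*Autonomous unpublished manuscript*

**Abstract.** D'Ambrosio's Hardy inequality assigns a Hardy weight to every positive $p$-superharmonic function of a general system of vector fields. We extend it to operators with a potential, and prove that the extended construction produces an optimal weight, without any ellipticity assumption. In particular, every subcritical $p$-Schrödinger operator on a Euclidean domain has a strictly positive optimal Hardy weight. Previous results for $p\ne2$ required additional sign, size and decay conditions.

## 1. Known results and what is new

Throughout, $1<p<\infty$, $q=(p-1)/p$ and $j(\xi)=|\xi|^{p-2}\xi$. Let $D=\mu(x)\nabla$ be a system of vector fields on an open set $\Omega\subset\mathbb R^N$. Put $\operatorname{div}_\mu h=\operatorname{div}(\mu^Th)$ and $L_p\phi=\operatorname{div}_\mu j(D\phi)$.

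The main theorem of D'Ambrosio [DA, Theorem 2.7] gives, together with a weighted variant,

$$\int|D\varphi|^p\ \ge\ q^p\int\frac{|D\phi|^p}{\phi^p}|\varphi|^p\qquad\text{if }\phi>0,\ -L_p\phi\ge0 .\tag{1}$$

He proves sharpness in examples, and non-attainment for $p\ge2$ under further hypotheses [DA, Theorem 2.9]. The inequality has since been extended to manifolds [DD], and exact remainder identities are known for all $p$ [SYZ].

The strongest known results concern *optimal* weights, defined in §2. Such a weight cannot be increased anywhere, its ground state has infinite weighted norm, and its constant remains sharp near infinity. For the locally uniformly elliptic functional

$$Q_{A,V}(\varphi)=\int\big(|A^{1/2}\nabla\varphi|^p+V|\varphi|^p\big)$$

the following is known.

* Devyver, Fraas and Pinchover [DFP] treat $p=2$. Their weight is $\frac14|A^{1/2}\nabla\log(G/u)|^2$, where $G$ is the Green function, $u$ is a positive solution, and $G/u\to0$ at infinity.
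* Devyver and Pinchover [DP] treat all $p$ when $V=0$, under conditions on the limits of the Green function. They leave $V\ne0$ open, and remark that their coarea formula does not seem to extend to that case.
* Versano [V] and Hou [Ho] treat special classes of potentials. The latest result is that of Das, Keller and Pinchover [DKP]. They obtain a strictly positive optimal weight for $Q_{A,V}$ if the different functional $Q_{A,q^{1-p}V}$ is subcritical and has a Green potential $G$, with positive integrable charge, such that

$$G\to0\text{ at infinity},\qquad\int V^-G^{p-1}<\infty,\qquad\int VG^{p-1}\le0 .\tag{2}$$

We remove all three conditions in (2). We also replace subcriticality of $Q_{A,q^{1-p}V}$ by subcriticality of $Q_{A,V}$, which is necessary (Corollary 3). The underlying Theorems 1 and 2 hold for all of D'Ambrosio's vector fields, with no Hörmander condition, Harnack inequality or compact embedding. Corollary 4 completes (1) to an optimal inequality.

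The new device is a nonlinear Wronskian. Given a positive solution $u$, we use the flux

$$\psi^p\big(j(D\log\psi)-j(D\log u)\big)$$

and prescribe its divergence. This replaces the Green function and gives an exact coarea formula for every potential.

## 2. Setting and results

### Function spaces

We assume that $\mu\in L^\infty_{\rm loc}$ and that $D$, defined on $C_c^\infty(\Omega)$, is closable in $L^p$. This holds for the fields of [DA], which have a formal adjoint. It holds for $\mu=A^{1/2}$ with $A$ measurable and locally uniformly elliptic. It is preserved on multiplying $\mu$ by a function locally bounded away from $0$ and $\infty$.

Let $H$ be the domain of the closure, with the graph norm, and let $H_{\rm loc}$ be its local version. Let $H_0(O)$ be the closure of $C_c^\infty(O)$ in $H$. Let $\mathcal T$ be the set of bounded, compactly supported elements of $H$.

The product, chain and truncation rules hold with their usual proofs, and $Dv=0$ a.e. on each level set of $v$. Every $v\in\mathcal T$ is a limit, in $H$ and boundedly a.e., of smooth functions supported in any given neighbourhood of its support. These can be chosen nonnegative if $v\ge0$. We therefore use $\mathcal T$ and $C_c^\infty(\Omega)$ interchangeably as test spaces.

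Call $D$ *irreducible* if $v\in H_{\rm loc}$ and $Dv=0$ imply that $v$ is constant. Elliptic and Hörmander systems on connected sets are irreducible. Call $u>0$ *regular* if $\log u\in H_{\rm loc}\cap L^\infty_{\rm loc}$. Thus poles of $u$ are to be removed from $\Omega$.

### Optimality

A function $0\le W\in L^1_{\rm loc}$ is a *Hardy weight* for a functional $Q$ if

$$R(\varphi):=Q(\varphi)-\int W|\varphi|^p\ge0\qquad(\varphi\in C_c^\infty(\Omega)).$$

It is *optimal, with ground state* $\psi>0$, if the following hold.

* **(O1)** There are $0\le\varphi_n\in C_c^\infty(\Omega)$ with $\varphi_n\to\psi$ a.e. and $R(\varphi_n)\to0$.
* **(O2)** $\int W\psi^p=\infty$.
* **(O3)** For every compact $K\subset\Omega$ and every $\lambda>1$, the inequality $Q(\varphi)\ge\lambda\int W|\varphi|^p$ fails for some $\varphi\in C_c^\infty(\Omega\setminus K)$.

These are criticality, null-criticality and optimality at infinity, as in [V, DKP]. By Fatou's lemma, (O1) implies that every Hardy weight $W'\ge W$ equals $W$ a.e.

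### The construction

Define the nonnegative functions

$$B(\xi,\eta)=|\xi|^p-|\eta|^p-p\,j(\eta)\cdot(\xi-\eta),\qquad M(\xi,\eta)=(j(\xi)-j(\eta))\cdot(\xi-\eta).$$

Fix a regular $u$ and put

$$a=D\log u,\qquad E_u(\varphi)=\int B(D\varphi,\varphi a).$$

Suppose that $-L_pu+Vu^{p-1}=0$ with $V\in L^1_{\rm loc}$. Testing with $|\varphi|^pu^{1-p}$ gives Picone's identity

$$E_u(\varphi)=\int\big(|D\varphi|^p+V|\varphi|^p\big).\tag{3}$$

For a supersolution, (3) holds with "$\le$". So it suffices to study $E_u$.

We say that a measurable $t:\Omega\to\mathbb R$ has gradient $Dt\in L^p_{\rm loc}$ if $\Theta(t)\in H_{\rm loc}$ and $D\Theta(t)=\Theta'(t)Dt$ whenever $\Theta\in C^1(\mathbb R)$ and $\Theta,\Theta'$ are bounded. For such $t$ put

$$\psi=ue^t,\qquad b=a+Dt,\qquad E_\psi(\varphi)=\int B(D\varphi,\varphi b),$$

$$J=\psi^p\big(j(b)-j(a)\big),\qquad\rho=J\cdot Dt=\psi^pM(b,a),\qquad P_u\psi=-\operatorname{div}_\mu J .$$

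For $f\ge0$, the relation $P_u\psi\ge f$ means that

$$\int\big(j(b)-j(a)\big)\cdot(Dv-p\,v\,b)\ \ge\ \int f\psi^{-p}v\qquad(0\le v\in\mathcal T),\tag{4}$$

and $P_u\psi=f$ means that equality holds. This is the weak formulation with test function $\psi^{-p}v$. It is equivalent to the usual one when $\psi$ is regular. Our weight is

$$\boxed{\,W=B(D\log\psi,D\log u)+f\psi^{-p}.\,}\tag{5}$$

**Theorem 1.** *Let $u$ be regular, let $P_u\psi\ge f\ge0$, and define $W$ by (5).*

**(a)** *For $\varphi\in\mathcal T$ we have $E_u(\varphi)\ge\int W|\varphi|^p+E_\psi(\varphi)$, with equality if $P_u\psi=f$.*

**(b)** *The inequality $E_u(\varphi)\ge\int W|\varphi|^p$ has no extremals. More precisely, if $\varphi_n\in\mathcal T$, $E_u(\varphi_n)$ is bounded and $E_u(\varphi_n)-\int W|\varphi_n|^p\to0$, then $\varphi_n\to0$ locally in measure on $\{W>0\}$.*

**(c)** *Suppose that $\psi$ is regular, $P_u\psi=f\in L^1(\Omega)$, $W\not\equiv0$, and all sets $\{|t|\le L\}$ are relatively compact in $\Omega$. Then $W$ is optimal for $E_u$.*

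For $u=1$ and $\psi=\phi^q$ we have $P_1\psi=-q^{p-1}L_p\phi$. Then (a) gives (1), and (b) gives its non-attainment for every $p>1$, with no condition on the zeros of $D\phi$.

D'Ambrosio's weighted variant, for a regular weight $d$ and fields $\nabla_L$, is the case
$$u=1,\qquad D=d^{(\beta+p)/p}\nabla_L,\qquad \psi=d^{((\alpha-1)(p-1)-\beta-1)/p}.$$
For $p=2$ and $\psi=\sqrt{Gu}$, we have $J=\frac12(uDG-GDu)$, and $B(b,a)$ is the weight of [DFP].

The main result is that the construction succeeds without any hypothesis at infinity.

**Theorem 2.** *Let $u$ be regular, and assume one of the following.*

1. *$E_u$ has a Hardy weight that is positive a.e.*
2. *$D$ is irreducible, and there is no sequence $0\le\varphi_n\in\mathcal T$ with $\varphi_n\to u$ a.e. and $E_u(\varphi_n)\to0$.*

*Then for every a.e. positive $f\in L^1(\Omega)\cap L^\infty_{\rm loc}(\Omega)$ there is a solution of $P_u\psi=f$ for which (5) is an a.e. positive optimal Hardy weight for $E_u$, with ground state $\psi$. Moreover,*

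$$\int_\Omega g(t)\,\rho\,dx=\int_{\mathbb R}g(s)\Big(\int_{\{t>s\}}f\,dx\Big)ds\qquad(0\le g\in C_c(\mathbb R)).\tag{6}$$

By Fatou's lemma, any nonzero Hardy weight excludes the sequence in assumption 2. So for irreducible $D$, *the functional $E_u$ has an optimal Hardy weight if and only if it has a nonzero one.*

**Corollary 3.** *Let $\Omega\subset\mathbb R^N$, $N\ge2$, be any domain. Let $A$ be symmetric, measurable, locally bounded and locally uniformly positive definite. Let $V\in L^r_{\rm loc}$ with $r>\max(1,N/p)$. If $Q_{A,V}$ is subcritical, that is, has a nonzero Hardy weight, then it has an a.e. positive optimal Hardy weight.*

*If $A$ is locally Hölder continuous and $r>N$, the weight can be chosen continuous and everywhere positive, with a $C^1$ ground state.*

**Corollary 4.** *Let $\phi$ be regular, with $-L_p\phi\ge0$ and $D\phi\not\equiv0$.*

**(a)** *Let $D$ be irreducible and $\nu=-L_p\phi\in L^1_{\rm loc}$. Put*
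$$W_1=q^p\frac{|D\phi|^p}{\phi^p}+q^{p-1}\frac{\nu}{\phi^{p-1}}.$$
*Either $W_1$ is optimal for $\int|D\varphi|^p$, or there is $W_2>0$ a.e. such that $W_1+W_2$ is optimal.*

**(b)** *Let $\phi>1$ be continuous, and define $y=y(\phi)>1$ by*
$$\log\phi=\int_y^\infty\frac{z^{p-2}\,dz}{(z-1)(z^{p-1}-1)}.$$
*Then $y^p-py+p>1$, and*
$$\int|D\varphi|^p\ge q^p\int\big(y^p-py+p\big)\frac{|D\phi|^p}{\phi^p}|\varphi|^p\qquad(\varphi\in C_c^\infty(\Omega)).\tag{7}$$
*This weight is optimal if $L_p\phi=0$ and $\phi:\Omega\to(1,\infty)$ is proper.*

## 3. Proof of Theorem 1

### Elementary inequalities

Put $\Phi_\eta(r)=(|\eta|+r)^{p-2}r^2$. We use the standard estimates [PTT, DE]

$$B(\eta+z,\eta)\asymp M(\eta+z,\eta)\asymp|z|\,|j(\eta+z)-j(\eta)|\asymp\Phi_\eta(|z|),\tag{8}$$

whose constants depend only on $p$. Distinguishing $|z|\le\varepsilon|\eta|$ from $|z|>\varepsilon|\eta|$ gives

$$|z|^p\le\varepsilon^p|\eta|^p+C_\varepsilon B(\eta+z,\eta).\tag{9}$$

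The function $\Phi_\eta(r)/r$ is increasing, and $\Phi_\eta(\lambda r)\le(\lambda^2+\lambda^p)\Phi_\eta(r)$. Distinguishing $s\le\lambda r$ from $s>\lambda r$ gives $s\Phi_\eta(r)/r\le\lambda\Phi_\eta(r)+\lambda\Phi_\eta(s/\lambda)$. Hence, for all $\lambda>0$, we have the shifted Young inequality (cf. [DE])

$$|j(\xi)-j(\eta)|\,|\omega-\eta|\le C\lambda M(\xi,\eta)+C(\lambda^{-1}+\lambda^{1-p})M(\omega,\eta).\tag{10}$$

Let $\chi\in C^1(\mathbb R;[0,1])$. Let $(w,c)$ be either $(u,a)$ or $(\psi,b)$, and put $\varphi=w\chi(t)^2$. Then

$$B(D\varphi,\varphi c)\le C\big(|\chi'(t)|^2+|\chi'(t)|^p\big)\,w^pM(b,a).\tag{11}$$

Indeed, the left side vanishes where $\chi(t)=0$. Elsewhere it equals $w^p\chi^{2p}B(c+\lambda Dt,c)$ with $\lambda=2\chi'/\chi$. Now use (8), the scaling bound for $\Phi_c$, and $\Phi_c(|Dt|)\asymp M(b,a)$.

### Part (a)

Expanding the definition of $B$ gives the pointwise identity

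$$B(D\varphi,\varphi a)=B(D\varphi,\varphi b)+B(b,a)|\varphi|^p+\big(j(b)-j(a)\big)\cdot\big(D|\varphi|^p-p|\varphi|^pb\big).\tag{12}$$

Integrate, and use (4) with $v=|\varphi|^p$. This also shows that $W\in L^1_{\rm loc}$.

### Part (b)

Let $\Theta(s)=1/(1+e^s)$ and $R(\varphi)=E_u(\varphi)-\int W|\varphi|^p$. Take $v=\Theta(t)|\varphi|^p$ in (4). Since $\Theta'<0<\Theta<1$, inequalities (10), (8) and part (a) give

$$\begin{aligned}\int\big(\Theta(t)f\psi^{-p}+|\Theta'(t)|M(b,a)\big)|\varphi|^p&\le p\int|j(\varphi a)-j(\varphi b)|\,|D\varphi-\varphi b|\\&\le C\lambda E_u(\varphi)+C_\lambda R(\varphi).\end{aligned}$$

Apply this to $\varphi_n$, let $n\to\infty$, and then let $\lambda\to0$. The weight on the left is positive on $\{W>0\}$, so (b) follows.

### A lemma, and part (c)

That null-criticality implies optimality at infinity is known in the elliptic case [KP]. We need the following version.

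**Lemma 5.** *Let $P_u\psi=f\ge0$, so that $R=E_\psi$.*

**(i)** *Suppose that $\varphi_n\in\mathcal T$ are locally uniformly bounded, $R(\varphi_n)$ is bounded, and $\int W|\varphi_n|^p\to\infty$. Then (O3) holds.*

**(ii)** *If $\psi$ is regular, $W\not\equiv0$ and (O1) holds, then $W$ is optimal.*

*Proof.* (i) Take $\zeta\in C_c^\infty(\Omega)$ equal to $1$ near $K$. By (9), $D\varphi_n$ is bounded in $L^p(\operatorname{supp}\zeta)$. So replacing $\varphi_n$ by $(1-\zeta)\varphi_n$ changes both $R(\varphi_n)$ and $\int W|\varphi_n|^p$ by bounded amounts. Their ratio still tends to $0$.

(ii) Replace the sequence in (O1) by $\min(\varphi_n,\psi)\in\mathcal T$. This does not increase $E_\psi$, because $B(D\psi,\psi b)=0$. If $\int W\psi^p$ were finite, $E_u$ would be bounded along this sequence, contradicting (b). So (O2) holds. Fatou's lemma and (i) give (O3). ∎

Under the hypotheses of (c), $\Theta(t)\in\mathcal T$ for every $\Theta\in C_c^1(\mathbb R)$. Therefore $\int\Theta'(t)\rho=\int f\Theta(t)$.

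Fix $0\le g_0\in C_c(\mathbb R)$ with integral $1$. Given $0\le g\in C_c(\mathbb R)$, choose $\Theta'=g-(\int g)g_0$. Then $|\Theta|\le\int g$, so

$$\int g(t)\rho\le\Big(\|f\|_1+\int g_0(t)\rho\Big)\int_{\mathbb R}g .$$

Take $\chi\in C_c^1(\mathbb R;[0,1])$ with $\chi(0)=1$. By (11),
$$E_\psi\big(\psi\chi(t/L)^2\big)\le C(L^{-1}+L^{1-p}).$$
These logarithmic cut-offs, analogous to those in [DP], prove (O1). Lemma 5(ii) completes the proof. ∎

## 4. An auxiliary Dirichlet problem

Fix $u$ and $f$ as in Theorem 2, and an exhaustion $\Omega_1\Subset\Omega_2\Subset\cdots$ of $\Omega$ by open sets. Suppressing the variable $x$, write

$$\mathcal J(s,\xi)=u^pe^{ps}\big(j(a+\xi)-j(a)\big),\qquad\gamma_n(s)=1-e^{s-n}.$$

**Lemma 6.** *For all positive integers $n,k$ there is $\tau=t_{n,k}$ such that $\tau+k\in H_0(\Omega_n)$, $-k\le\tau\le n$, and*

$$\int\mathcal J(\tau,D\tau)\cdot Dw=\int f\gamma_n(\tau)\,w\qquad(w\in H_0(\Omega_n)).\tag{13}$$

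*The functions $t_{n,k}$ are nondecreasing in $n$ and nonincreasing in $k$.*

The embedding of $H_0(\Omega_n)$ in $L^p$ need not be compact. We obtain compactness from uniqueness of measure-valued solutions, an idea due to DiPerna [Di]. The comparison argument follows the method of [BGM].

*Proof.* Fix an odd nondecreasing $\sigma\in C^1(\mathbb R)$ with $\sigma'(0)>0$ and $\sigma=1$ on $[1,\infty)$. Put $\sigma_\delta(s)=\sigma(s/\delta)$.

*Step 1: almost monotonicity.* Let $x\in\Omega_n$, and let $s,r$ lie in a fixed bounded interval, with $|s-r|\le\delta$. Then

$$(\mathcal J(s,\xi)-\mathcal J(r,\eta))\cdot(\xi-\eta)\ge cM(a+\xi,a+\eta)-C\delta\,|j(a)-j(a+\eta)|\,|\xi-\eta|.$$

Apply (10) with base point $a+\eta$. For each $\lambda>0$ and all sufficiently small $\delta$ we obtain

$$\sigma_\delta'(s-r)\,(\mathcal J(s,\xi)-\mathcal J(r,\eta))\cdot(\xi-\eta)\ge-C\lambda M(a+\eta,a).\tag{14}$$

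Here $C$ is independent of $\lambda$ and $\delta$. The inequality is trivial when $|s-r|>\delta$.

*Step 2: elliptic regularization.* Let $T$ be the projection of $\mathbb R$ onto $[-k,n]$. For $\varepsilon>0$ there is $\tau_\varepsilon$, with $\tau_\varepsilon+k\in W_0^{1,p}(\Omega_n)$, such that

$$\int\varepsilon j(\nabla\tau_\varepsilon)\cdot\nabla w+\int\mathcal J(T\tau_\varepsilon,D\tau_\varepsilon)\cdot Dw=\int f\gamma_n(T\tau_\varepsilon)w\qquad(w\in W_0^{1,p}(\Omega_n)).$$

This follows from the Leray–Lions theorem [LL]. Indeed, the principal part is a Carathéodory field of growth $p-1$, coercive and strictly monotone in the gradient, and the lower-order term is bounded.

Note that $\mathcal J(s,\xi)\cdot\xi\ge0$. Testing with $(\tau_\varepsilon-n)_+$ and $\min(\tau_\varepsilon+k,0)$ gives $-k\le\tau_\varepsilon\le n$. Testing with $\tau_\varepsilon+k$ and using (8) and (9) gives

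$$\varepsilon\|\nabla\tau_\varepsilon\|_p^p+\|D\tau_\varepsilon\|_p^p\le C .$$

*Step 3: compactness.* Along a sequence $\varepsilon\to0$, the pairs $z_\varepsilon=(\tau_\varepsilon,D\tau_\varepsilon)$ generate a Young measure $(\pi_x)_{x\in\Omega_n}$ with integrable $p$-th moment. We use two standard facts [Pe, Chapter 6].

* If $\Lambda$ is Carathéodory and the negative parts of $\Lambda(x,z_\varepsilon)$ are equi-integrable, then $\iint\Lambda\,d\pi_x\,dx\le\liminf\int\Lambda(x,z_\varepsilon)\,dx$.
* If a.e. $\pi_x$ is a point mass, then $z_\varepsilon$ converges in measure.

For fixed $\delta$, set

$$\Lambda(s,\xi;r,\eta)=\sigma_\delta'(s-r)\,\mathcal J(s,\xi)\cdot(\xi-\eta)-f\gamma_n(s)\sigma_\delta(s-r).$$

For $s\in[-k,n]$ and $x\in\Omega_n$,

$$\Lambda\ge-C_\delta(|\xi|+|a|)^{p-1}|\eta|-C.\tag{15}$$

Test the equation for $\tau_\varepsilon$ with $\sigma_\delta(\tau_\varepsilon-\tau_{\varepsilon'})$. Since $j(\xi)\cdot(\xi-\eta)\ge-|\eta|^p/p$, we get

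$$\int_{\Omega_n}\Lambda(z_\varepsilon;z_{\varepsilon'})\le C_\delta\,\varepsilon\|\nabla\tau_{\varepsilon'}\|_p^p .$$

Let $\varepsilon\to0$ with $\varepsilon'$ fixed. The negative parts are equi-integrable by (15) and Hölder's inequality. Hence $\int\bar\Lambda(x,z_{\varepsilon'})\,dx\le0$, where

$$\bar\Lambda(x,r,\eta)=\int\Lambda(s,\xi;r,\eta)\,d\pi_x(s,\xi).$$

The function $\bar\Lambda$ is Carathéodory. By (15), $\bar\Lambda\ge-h(x)|\eta|-C$ for some $h\in L^{p'}(\Omega_n)$. So we may let $\varepsilon'\to0$ in the same way.

Add the resulting inequality to its copy with the two pairs of variables exchanged. Since $\gamma_n$ is decreasing, this gives

$$\begin{aligned}\int_{\Omega_n}\iint\Big[&\sigma_\delta'(s-r)(\mathcal J(s,\xi)-\mathcal J(r,\eta))\cdot(\xi-\eta)\\&+f\,|\gamma_n(s)-\gamma_n(r)|\,|\sigma_\delta(s-r)|\Big]\,d\pi_x(s,\xi)\,d\pi_x(r,\eta)\,dx\le0 .\end{aligned}\tag{16}$$

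Use (14), let $\delta\to0$, and then let $\lambda\to0$. The integral of $f|\gamma_n(s)-\gamma_n(r)|$ vanishes. Since $f>0$ and $\gamma_n$ is injective, the first marginal of $\pi_x$ is a point mass for a.e. $x$.

Now (16) with $\delta=1$ shows that the integral of $M(a+\xi,a+\eta)$ vanishes. Thus $\pi_x$ itself is a point mass.

It follows that $z_\varepsilon\to(\tau,D\tau)$ in measure, where $\tau+k$ is the weak limit of $\tau_\varepsilon+k$ in $H_0(\Omega_n)$. The fluxes $\mathcal J(z_\varepsilon)$ are bounded in $L^{p'}$, so they converge weakly to $\mathcal J(\tau,D\tau)$. Also $\|\varepsilon j(\nabla\tau_\varepsilon)\|_{p'}\le C\varepsilon^{1/p}$. This proves (13) for smooth $w$, and then for all $w$ by density.

*Step 4: comparison.* Let $\tau=t_{n,k}$ and $\tau'=t_{n',k'}$, where $n\le n'$ and $k\ge k'$. Since $\tau+k\in H_0(\Omega_n)$ and $\tau'+k\ge0$, we have $(\tau-\tau')_+\in H_0(\Omega_n)$.

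Test both equations with $\sigma_\delta((\tau-\tau')_+)$ and subtract. Use (14), let $\delta\to0$, and then let $\lambda\to0$. We obtain

$$0\le\int_{\{\tau>\tau'\}}f\,\big(e^{\tau'-n'}-e^{\tau-n}\big).$$

The integrand is strictly negative. Hence $\tau\le\tau'$ a.e. ∎

## 5. Proof of Theorem 2

By monotonicity, $t=\lim_n\lim_kt_{n,k}$ exists a.e. in $[-\infty,\infty]$. A diagonal argument gives $k_n\ge n$ such that $t_n:=t_{n,k_n}\to t$ a.e.

Define $\psi_n,b_n,J_n,\rho_n$ from $t_n$ as in §2, and put

$$f_n=f\gamma_n(t_n)\mathbf 1_{\Omega_n}\in[0,f],\qquad W_n=B(b_n,a)+f_n\psi_n^{-p}.$$

By (12) and (13),

$$E_u(\varphi)=E_{\psi_n}(\varphi)+\int W_n|\varphi|^p\qquad\text{if }\varphi\in\mathcal T,\ |\varphi/\psi_n|^p\in H_0(\Omega_n).\tag{17}$$

For $0\le g\in C_c(\mathbb R)$ write $G(s)=\int_{-\infty}^sg$. For large $n$ we have $G(-k_n)=0$, so $G(t_n)\in H_0(\Omega_n)$. Then (13) gives

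$$\int g(t_n)\rho_n=\int f_nG(t_n)\le\|f\|_1\int_{\mathbb R}g.\tag{18}$$

Fix a nondecreasing $\theta\in C^1(\mathbb R)$ with $\theta=0$ on $(-\infty,0]$ and $\theta=1$ on $[1,\infty)$.

### Step 1: $t$ is finite a.e.

Taking a fixed smooth cut-off in (17) shows that $W_n$ is bounded in $L^1_{\rm loc}$. Hence

$$b_n\text{ is bounded in }L^p_{\rm loc},\qquad f_n\psi_n^{-p}\text{ is bounded in }L^1_{\rm loc}.\tag{19}$$

On $\{t=-\infty\}$ we have $f_n\psi_n^{-p}\to\infty$. So this set is null, by Fatou's lemma.

Let $Z=\{t=+\infty\}$. For $L\ge0$, (11), (18) and the identity $u^pM(b_n,a)=e^{-pt_n}\rho_n$ give

$$E_u\big(u\,\theta(t_n-L)^2\big)\le Ce^{-pL}.$$

A diagonal choice produces $z_i\in\mathcal T$ with $0\le z_i\le1$, $z_i\to\mathbf 1_Z$ a.e., and $E_u(uz_i)\to0$.

Under assumption 1, Fatou's lemma gives $|Z|=0$.

Under assumption 2, (9) gives $Dz_i\to0$ in $L^p_{\rm loc}$. Thus $\mathbf 1_Z\in H_{\rm loc}$ has zero gradient and is constant. It cannot equal $1$, because $uz_i$ would then be the excluded sequence. Again $|Z|=0$.

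Consequently $\psi=ue^t$ is finite and positive a.e., $f_n\to f$ a.e., and $f\psi^{-p}\in L^1_{\rm loc}$.

### Step 2: convergence of gradients

We use the truncation argument of Boccardo and Murat [BM]. For $v\in\mathcal T$ supported in $\Omega_n$, testing (13) with $\psi_n^{-p}v$ gives

$$\int(j(b_n)-j(a))\cdot Dv=\int\Big[f_n\psi_n^{-p}+p\,(j(b_n)-j(a))\cdot b_n\Big]v .$$

The bracket is bounded in $L^1_{\rm loc}$ by (19). Subtract the equations for $n$ and $m$. Take $v=\zeta T_\delta(t_n-t_m)$, where $0\le\zeta\in C_c^\infty(\Omega)$ and $T_\delta$ is truncation to $[-\delta,\delta]$. For large $n,m$ this gives

$$\int_{\{|t_n-t_m|<\delta\}}\zeta\,M(b_n,b_m)\le C_\zeta\,\delta .$$

The sequence $t_n$ is locally Cauchy in measure, and $b_n$ is bounded in $L^p_{\rm loc}$. Also $M(\xi,\eta)$ has a positive lower bound when $\xi,\eta$ are bounded and $|\xi-\eta|$ is bounded below. It follows that $b_n$ is locally Cauchy in measure.

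Pass to a subsequence such that $b_n\to b$ a.e. and weakly in $L^p_{\rm loc}$. The graph of $D$ is weakly closed. Applying this to $\Theta(t_n)$ shows that $t$ has gradient $Dt=b-a$ in the sense of §2.

In particular $J_n\to J$, $\rho_n\to\rho$ and $W_n\to W$ a.e. Fatou's lemma and (18) give

$$\int g(t)\rho\le\int fG(t)\qquad(0\le g\in C_c(\mathbb R)).\tag{20}$$

### Step 3: the equation

Let $w\in\mathcal T$ vanish a.e. on $\{t>\ell\}$ for some $\ell$, and let $L>\max(\ell,0)$. Test (13) with $w(1-\theta(t_n-L))$. By (18),

$$\Big|\int(1-\theta(t_n-L))(J_n\cdot Dw-f_nw)\Big|\le\|w\|_\infty\int f\,\theta(t_n-L).$$

The fields $(1-\theta(t_n-L))J_n$ are bounded in $L^{p'}_{\rm loc}$ and converge a.e., hence weakly. Both $w$ and $Dw$ vanish a.e. on $\{t>\ell\}$. Letting $n\to\infty$ and then $L\to\infty$ gives

$$\int J\cdot Dw=\int fw.\tag{21}$$

Take $w=\psi^{-p}\chi(t/L)v$, where $v\in\mathcal T$, $\chi\in C_c^1(\mathbb R)$ and $\chi(0)=1$. The term containing $\chi'$ is at most $CL^{-1}\int|v|M(b,a)$ in absolute value. Letting $L\to\infty$ gives equality in (4).

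Thus $P_u\psi=f$. By Theorem 1(a), $W$ is a Hardy weight for $E_u$, and $R=E_\psi$.

### Step 4: no flux is lost

We show that (20) is an equality. Let $\Theta\in C_c^1(\mathbb R)$ be supported in $[-\ell,\ell]$. For large $n$, the function $\zeta_n=\theta(t_n+\ell+2)$ belongs to $\mathcal T$. Using $w=\Theta(t)\zeta_n$ in (21) gives

$$\int\zeta_n\Theta'(t)\rho+\int\Theta(t)\,\theta'(t_n+\ell+2)\,J\cdot Dt_n=\int f\,\Theta(t)\zeta_n.\tag{22}$$

The second integrand vanishes outside

$$S_n=\{|t|\le\ell,\ -\ell-2\le t_n\le-\ell-1\}.$$

On $S_n$ we have $\psi\le C_\ell\psi_n$. So, by (10), the absolute value of the second integral is at most

$$C\lambda\int_{S_n}\rho+C(\lambda^{-1}+\lambda^{1-p})\int_{S_n}\rho_n .$$

Now $\mathbf 1_{S_n}\to0$ a.e., and $\rho$ is integrable on $\{|t|\le\ell\}$ by (20). Hence $\int_{S_n}\rho\to0$. By (18), $\int_{S_n}\rho_n$ is bounded. Letting $n\to\infty$ and then $\lambda\to\infty$ shows that the second integral in (22) tends to $0$.

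Since $\zeta_n\to1$ a.e. on $\{|t|\le\ell\}$, we conclude that

$$\int\Theta'(t)\rho=\int f\,\Theta(t)\qquad(\Theta\in C_c^1(\mathbb R)).$$

Choose $\Theta(s)=G(s)(1-\theta(s-L))$, with $L$ to the right of $\operatorname{supp}g$. By (20),
$$\int\theta'(t-L)\rho\le\int f\,\theta(t-L)\to0\qquad(L\to\infty).$$
Therefore $\int g(t)\rho=\int fG(t)$. This is (6), by Fubini's theorem.

Together with (18), it shows that $\int g(t_n)\rho_n\to\int g(t)\rho$. Scheffé's lemma now gives

$$g(t_n)\rho_n\to g(t)\rho\quad\text{in }L^1(\Omega)\qquad(0\le g\in C_c(\mathbb R)).\tag{23}$$

### Step 5: optimality

For $\chi\in C_c^1(\mathbb R;[0,1])$ and $L\ge1$, put

$$\varphi_{n,L}=\psi_n\,\chi(t_n/L)^2,\qquad\varphi_L=\psi\,\chi(t/L)^2 .$$

For large $n$, the function $\varphi_{n,L}$ lies in $\mathcal T$ and is admissible in (17). By (11) and (18),

$$E_{\psi_n}(\varphi_{n,L})\le C(L^{-1}+L^{1-p}).$$

By (8), $W_n\varphi_{n,L}^p\le C\chi(t_n/L)\rho_n+f$. The right side converges in $L^1(\Omega)$ by (23). Hence

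$$\int W_n\varphi_{n,L}^p\to\int W\varphi_L^p<\infty .$$

Fatou's lemma gives $\liminf_n\int W\varphi_{n,L}^p\ge\int W\varphi_L^p$. Substituting these facts in (17), we get

$$\limsup_{n\to\infty}R(\varphi_{n,L})\le C(L^{-1}+L^{1-p}).\tag{24}$$

First choose $\chi$ with $\chi(0)=1$. Then $\varphi_{n,L}\to\varphi_L$ a.e. as $n\to\infty$, and $\varphi_L\to\psi$ a.e. as $L\to\infty$. By (24), a diagonal sequence satisfies (O1).

Next choose $\chi\not\equiv0$ supported in $(-2,-1)$. Since $W\psi^p\ge c\rho$, formula (6) gives

$$\int W\psi^p\ \ge\ \int W\varphi_L^p\ \ge\ c'L\int_{\{t>-L\}}f\ \longrightarrow\ \infty .$$

This proves (O2). For this $\chi$ we also have $0\le\varphi_{n,L}\le u$. By (24) and Fatou's lemma, a diagonal sequence satisfies the hypotheses of Lemma 5(i). This proves (O3). ∎

## 6. Proofs of the corollaries

### Corollary 3

Take $\mu=A^{1/2}$, so that $D$ is irreducible. By the Allegretto–Piepenbrink theorem [PP, Theorem 4.3], nonnegativity of $Q_{A,V}$ gives a positive continuous solution $u\in W^{1,p}_{\rm loc}$ of $-L_pu+Vu^{p-1}=0$. By (3), $Q_{A,V}=E_u$. Subcriticality gives assumption 2 of Theorem 2, and the first assertion follows.

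Now let $A$ be locally Hölder continuous and $r>N$. Then $\nabla u$ is locally Hölder continuous [L2]. Choose $f$ continuous and everywhere positive. The functions $h_n=\psi_n^{1/q}$ from §5 solve

$$-\operatorname{div}_\mu\big(j(qDh_n)-h_n^{p-1}j(a)\big)=f_n\quad\text{in }\Omega_n,\qquad0\le f_n\le f .$$

These equations are locally uniformly elliptic, with locally bounded coefficients. Serrin's Harnack inequality [S] gives $\sup h_n\le C(\inf h_n+1)$ on small balls, with $C$ independent of $n$. Since $h_n\to h=\psi^{1/q}<\infty$ a.e., the $h_n$ are locally uniformly bounded.

By (19) and Step 2 of §5, $h\in W^{1,p}_{\rm loc}\cap L^\infty_{\rm loc}$ solves the same equation with right side $f$. The flux has $p$-Laplace structure and is Hölder continuous in $(x,h)$, so $\nabla h$ is locally Hölder continuous [L1].

Finally, $h$ is a nonzero nonnegative supersolution of the homogeneous equation. The weak Harnack inequality [T] makes it positive everywhere. So $\psi\in C^1$, and (5) is continuous and positive. ∎

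### Corollary 4

Put $u=\phi^q$, so that $a=qD\phi/\phi$. Theorem 1(a), applied to the pair $(1,\phi^q)$, gives

$$\int|D\varphi|^p\ge\int|a|^p|\varphi|^p+E_u(\varphi).\tag{25}$$

If $\nu=-L_p\phi\in L^1_{\rm loc}$, it gives the identity

$$\int|D\varphi|^p=\int W_1|\varphi|^p+E_u(\varphi).\tag{26}$$

By (26) and the definitions, if $W_2$ is optimal for $E_u$, then $W_1+W_2$ is optimal for $\int|D\varphi|^p$.

**(a)** Suppose that some $0\le\varphi_n\in\mathcal T$ satisfy $\varphi_n\to u$ a.e. and $E_u(\varphi_n)\to0$. Then $W_1$ is optimal by Lemma 5(ii). Otherwise Theorem 2 supplies $W_2$.

**(b)** The integrand defining $y$ behaves like $z^{-2}$ at infinity, and like $(p-1)^{-1}(z-1)^{-2}$ at $1$. So $\phi\mapsto y$ is a decreasing diffeomorphism of $(1,\infty)$. Strict convexity gives $y^p-py+p>1$.

Put $t=-\frac1p\log(y^{p-1}-1)$. Differentiation gives $Dt=(y-1)a$. Therefore

$$b=ya,\qquad J=u^pj(a)=q^{p-1}j(D\phi),\qquad B(b,a)=(y^p-py+p-1)|a|^p .$$

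Thus $P_u\psi=-q^{p-1}L_p\phi\ge0$. Theorem 1(a) and (25) give (7).

If $L_p\phi=0$ and $\phi$ is proper, Theorem 1(c) shows that $B(b,a)$ is optimal for $E_u$. By (26), the weight in (7) is optimal. ∎

**Example.** Let $p<N$ and $\phi=|x|^{(p-N)/(p-1)}$ on the punctured unit ball. Then (7) adds an optimal remainder to the sharp classical Hardy inequality. As $x\to0$ we have $y-1\sim((p-1)\log\phi)^{-1}$, so the remainder is asymptotic to

$$\frac{p-1}{2p}\Big(\frac{N-p}{p}\Big)^{p-2}\frac1{|x|^p\log^2|x|}.$$

This is the sharp logarithmic term of [BFT]. As $|x|\to1$ we have $y\sim1/\log\phi$, so the same remainder is asymptotic to the sharp boundary weight $q^p(1-|x|)^{-p}$.

When $p$ is below the homogeneous dimension, Corollary 4(b) applies in the same way to the punctured gauge balls of the Grushin, Greiner and polarizable Carnot structures in [DA].
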